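\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{{\bf An Elementary Proof of Blow-Up \\ for the Boson Star Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fr\"ohlich and Lenzmann that spherically symmetric solutions of
\[
i\dt u = \big(\sqrt{-\Delta+m^2}+V\big)u-\Big(\frac{e^{-\mu|x|}}{|x|}\ast|u|^2\Big)u \quad\mbox{on $\RR^3$}
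\]
with sufficiently negative energy blow up in finite time. All $m\geq0$ and $\mu\geq0$ are covered, under weaker conditions on $V$ and on the initial datum. The proof is an energy estimate for the field $xu$. It requires neither Calder\'on's commutator theorem, nor $H^2$-regularity, nor a fourth moment.
\end{abstract}

\section{Introduction}

This note concerns finite-time blow-up for the equation
\begin{equation}\label{eq-star}
i\dt u=\sqrt{-\Delta+m^2}\,u-\big(|x|^{-1}\ast|u|^2\big)u\quad\mbox{on $\RR^3$},
\end{equation}
a mean-field model of a star made of relativistic bosons of mass $m\geq0$. Fr\"ohlich and Lenzmann \cite{FL} showed that such a star collapses if it is spherically symmetric and has negative energy: for data of this kind in $C_c^\infty(\RR^3)$, the $H^{1/2}$-norm of the solution diverges in finite time. Their theorem also allows an external potential and a Yukawa interaction. Our aim is to prove it, in that generality, by simpler means.

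Let us first review earlier work. The Cauchy problem is locally well-posed in $H^{1/2}$, and solutions of small charge are global \cite{L}. The blow-up proof in \cite{FL} descends from the virial arguments of Glassey \cite{G} for the nonlinear Schr\"odinger equation and of Glassey and Schaeffer \cite{GS} for the relativistic Vlasov--Poisson system. It follows the expected value of
\[
M=\sum_{j=1}^3x_j\,\omega\,x_j,\qquad \omega=\sqrt{-\Delta+m^2}.
\]
Differentiation in time produces the commutator $[\omega,|x|^2W]$, where $W$ is the total potential. This is controlled by gradient bounds for $W$ and by the Calder\'on-type estimate
\begin{equation}\label{eq-calderon}
\big\|[\omega,f]\big\|_{L^2\to L^2}\leq C\|\nabla f\|_\infty ;
\end{equation}
see \cite{C}. The calculation is justified by propagating the conditions $u\in H^2$ and $|x|^2u\in L^2$, the latter again with the help of (\ref{eq-calderon}). The extensions to Hartree--Fock equations \cite{HS,HLLS} and to fractional Hartree equations \cite{CHHO,CHKL} keep this scheme. In \cite{CHKL}, for example, the commutator is bounded by a $T(1)$ theorem.

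We retain the virial strategy and the dilatation estimate of \cite{FL}, and we make two changes. The first is to use the full Hamiltonian $H=\omega+W$ in place of $\omega$, much as one weights the full energy density by $|x|^2$ in the study of wave equations. Thus we consider
\[
G(t)=\inner{xu}{H\,xu}.
\]
The field $xu$ solves the same linear equation as $u$, up to a source term that is bounded in $L^2$, and $G$ is its energy. The derivative of $G$ is therefore found in one line. No gradient of $W$ appears in it, and the external potential needs no commutator estimate at all.

What remains is to bound the time derivative of the self-generated potential by $C|x|^{-2}$. Estimates for such a flux of charge are usually drawn from (\ref{eq-calderon}), as in \cite{LL}. Our second change is to observe that the potential of a spherical shell is a difference of two \emph{convex} functions. For convex $f$, estimate (\ref{eq-calderon}) follows from the tangent plane inequality and the well-known sign of the kernel of $\omega$ (see \cite[Chapter 7]{LiebLoss}). We know of no reference for this argument, although it is simple enough to have been noticed before.

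Spherical symmetry enters only in Lemma \ref{lem-shell}. We have nothing to add to the question, raised in \cite{FL}, of whether it can be dropped.

\subsubsection*{Notation}

All function spaces are over $\RR^3$. We write $\|\cdot\|_q$ for the $L^q$-norm and $\inner{f}{g}=\int\overline f g\diff x$, with a sum over components for $\CC^3$-valued functions. We use the Fourier multipliers
\[
p=-i\nabla,\qquad \omega=\sqrt{p^2+m^2},\qquad v=p/\omega .
\]
The symbol of the velocity $v$ is the gradient of the symbol $\omega(k)$, and $\|vf\|_2\leq\|f\|_2$.

Besides the Sobolev embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$, we need the inequalities of Hardy, Kato, and Hardy--Littlewood--Sobolev \cite{K,LiebLoss}:
\[
\big\||x|^{-1}f\big\|_2\leq2\|\nabla f\|_2,\qquad
\big\||x|^{-1/2}f\big\|_2\leq C\|f\|_{H^{1/2}},\qquad
\big\||x|^{-2}\ast f\big\|_3\leq C\|f\|_{3/2}.
\]

\section{Main Result}

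Fix $m\geq0$ and $\mu\geq0$, and put $w(x)=e^{-\mu|x|}/|x|$. The initial value problem is
\begin{equation}\label{eq-ivp}
i\dt u=(\omega+V)u-(w\ast|u|^2)u,\qquad u(0)=u_0,
\end{equation}
and its energy is
\[
\En(u)=\frac12\inner{u}{\omega u}+\frac12\int V|u|^2\diff x-\frac14\int(w\ast|u|^2)|u|^2\diff x .
\]
The only fact about (\ref{eq-ivp}) that we quote is local well-posedness \cite[Theorem 4]{L}. If $V$ is real and bounded and $u_0\in H^{1/2}$, there is a unique maximal solution
\[
u\in C^0\big([0,T);H^{1/2}\big)\cap C^1\big([0,T);H^{-1/2}\big),\qquad 0<T\leq\infty,
\]
and $T<\infty$ implies that $\|u(t)\|_{H^{1/2}}\to\infty$ as $t\nearrow T$.

\begin{assumption}\label{ass-V}
The potential $V\in W^{1,\infty}$ is real-valued and spherically symmetric, and the functions $|x|V$ and $x\cdot\nabla V$ are bounded.
\end{assumption}

We take initial data in the Hilbert space
\[
\Sigma=\{f\in H^1: x_jf\in H^1\mbox{ for }j=1,2,3\}.
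\]

\begin{theorem}\label{th-blowup}
Let $m\geq0$ and $\mu\geq0$, let $V$ satisfy Assumption \ref{ass-V}, and put $U=\min\{V+x\cdot\nabla V,0\}$. If $u_0\in\Sigma$ is spherically symmetric and
\[
\En_*:=\En(u_0)+\frac12\|U\|_\infty\|u_0\|_2^2<0,
\]
then the solution of (\ref{eq-ivp}) satisfies $T<\infty$ and $\lim_{t\nearrow T}\|u(t)\|_{H^{1/2}}=\infty$.
\end{theorem}

\begin{remarks*}
1) This contains \cite[Theorem 2.1]{FL}. That theorem has the same energy condition and the same conclusion, and it assumes $u_0\in C_c^\infty$, $|V|\leq C(1+|x|)^{-1}$ and $|\nabla V|\leq C(1+|x|)^{-2}$.

2) Assumption \ref{ass-V} also admits potentials such as $V=\sin|x|/|x|$, for which $|x|^2V$ is not Lipschitz and (\ref{eq-calderon}) is of no use.
\end{remarks*}

\section{Proof of the Main Result}

The hypotheses of Theorem \ref{th-blowup} are in force in each of the four steps below.

\subsubsection*{Step 1: Preliminaries}

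We set
\[
\rho=|u|^2,\qquad \Phi=-w\ast\rho,\qquad W=V+\Phi,\qquad H=\omega+W,\qquad z=xu .
\]
By uniqueness, $u(t)$ is spherically symmetric. Lemma \ref{lem-prop} in Appendix A shows that $u\in C^0([0,T);\Sigma)$. Since $x\,\omega f=\omega\,xf+ivf$ for $f\in\Sigma$, multiplication of (\ref{eq-ivp}) by $x$ gives the pair of equations
\begin{equation}\label{eq-z}
\dt u=-iHu,\qquad \dt z=-iHz+vu .
\end{equation}
In particular, $u$ and $z$ belong to $C^0([0,T);H^1)\cap C^1([0,T);L^2)$. If $f$ and $g$ are in this class and $L:H^1\to L^2$ is bounded and symmetric, difference quotients show that
\[
\frac{\dd}{\dd t}\inner{f}{Lg}=\inner{\dt f}{Lg}+\inner{Lf}{\dt g}.
\]
Moreover, Hardy's inequality gives $\sup|w\ast(fg)|\leq2\|\nabla f\|_2\|g\|_2$. We apply this to the identity
\begin{equation}\label{eq-diff}
\Phi(t)-\Phi(s)=-\re\, w\ast\Big(\overline{(u(t)+u(s))}\,\big(u(t)-u(s)\big)\Big)
\end{equation}
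and find that $\Phi$ is $C^1$ in $t$ with respect to the supremum norm. These two facts justify all time derivatives taken below.

The charge $N=\|u\|_2^2$ and the energy are conserved, since their derivatives are $2\re\inner{u}{-iHu}=0$ and $\re\inner{Hu}{-iHu}=0$. Likewise, $\frac{\dd}{\dd t}\|z\|_2^2=2\re\inner{z}{vu}\leq2\sqrt N\|z\|_2$, so that
\begin{equation}\label{ineq-z}
\|z(t)\|_2\leq\|z(0)\|_2+\sqrt N\,t .
\end{equation}

\subsubsection*{Step 2: Dilatation Estimate}

The next estimate is that of \cite[Lemma 3.1]{FL}. We derive it from (\ref{eq-z}).

\begin{lemma}\label{lem-A}
The function $A(t)=\re\inner{z}{pu}$ satisfies $A'(t)\leq2\En_*$ on $[0,T)$.
\end{lemma}

\begin{proof}
By (\ref{eq-z}),
\[
A'=\inner{vu}{pu}+\re\, i\big(\inner{Hz}{pu}-\inner{p\cdot z}{Hu}\big).
\]
Inside the parentheses the terms with $\omega$ cancel, and those with $W$ leave $\inner{z}{i(\nabla W)u}$. Since $p^2/\omega\leq\omega$, we obtain
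\[
A'\leq\inner{u}{\omega u}-\int(x\cdot\nabla V)\rho\diff x-\int(x\cdot\nabla\Phi)\rho\diff x .
\]
Now $\nabla w$ is odd and $x\cdot\nabla w=-(1+\mu|x|)w\leq-w$. Symmetrizing in $x$ and $y$ therefore gives
\[
-\int(x\cdot\nabla\Phi)\rho\diff x=\frac12\iint(x-y)\cdot\nabla w(x-y)\,\rho(x)\rho(y)\diff x\diff y\leq\frac12\int\Phi\rho\diff x .
\]
Fubini's theorem applies here because $|\nabla w|\leq|x|^{-2}$, the function $|x|^{-2}\ast\rho$ is bounded by Hardy's inequality, and $|x|\rho\in L^1$. Altogether,
\[
A'\leq2\En(u_0)-\int(V+x\cdot\nabla V)\rho\diff x\leq2\En_* . \qedhere
\]
\end{proof}

\subsubsection*{Step 3: Weighted Energy Estimate}

We first bound the self-generated potential and its time derivative.

\begin{lemma}\label{lem-shell}
For $x\neq0$ and $0\leq t<T$, we have $|x|\,|\Phi(t,x)|\leq N$ and $|x|^2\,|\dt\Phi(t,x)|\leq6N$.
\end{lemma}

\begin{proof}
Fix $x$ and let $r=|x|$. The mean of $w(x-y)$ over the sphere $|y|=s$ is
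\[
w_r(s)=\frac1{2rs}\int_{|r-s|}^{r+s}e^{-\mu\tau}\diff\tau=
\begin{cases}
\dfrac{e^{-\mu r}}{r}\,\dfrac{\sinh\mu s}{\mu s}, & s\leq r,\\[2ex]
\dfrac{e^{-\mu s}}{s}\,\dfrac{\sinh\mu r}{\mu r}, & s\geq r,
\end{cases}
\]
where $(\sinh 0)/0$ is read as $1$. As $\rho$ is spherically symmetric,
\[
r^2\Phi(t,x)=-\inner{u}{fu},\qquad\mbox{with } f(y)=r^2w_r(|y|).
\]
The interval of integration has length at most $2s$. Hence $0\leq f\leq r$, which proves the first bound.

The explicit formulas show that $w_r$ is convex on $[0,r]$ and on $[r,\infty)$, and that $w_r'$ vanishes at $0$ and at infinity. At $s=r$, the lower limit $|r-s|$ of the integral makes $w_r'$ jump by $-1/r^2$. Consequently,
\[
F(s)=r^2w_r(s)+(s-r)_+
\]
is $C^1$ and convex on $[0,\infty)$, with $0\leq F'\leq1$. Thus
\[
f(y)=F(|y|)-(|y|-r)_+
\]
is a difference of two convex, $1$-Lipschitz functions on $\RR^3$. By (\ref{eq-z}) and Lemma \ref{lem-convex} in Appendix B,
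\[
r^2|\dt\Phi(t,x)|=2\,|\im\inner{fu}{\omega u}|\leq6N . \qedhere
\]
\end{proof}

With $b=N+\||x|V\|_\infty$, the first bound of the lemma yields
\begin{equation}\label{ineq-Wz}
\|Wz\|_2\leq b\sqrt N .
\end{equation}

\begin{lemma}\label{lem-G}
The function $G(t)=\inner{z}{Hz}$ satisfies $G'(t)\leq2A(t)+2bN+6N^2$ on $[0,T)$.
\end{lemma}

\begin{proof}
We use (\ref{eq-z}), together with $\re\inner{Hz}{-iHz}=0$ and $\omega v=p$, to get
\[
G'=2\re\inner{Hz}{vu}+\inner{z}{(\dt\Phi)z}=2A+2\re\inner{Wz}{vu}+\int|x|^2(\dt\Phi)\,\rho\diff x .
\]
The second term is at most $2bN$ by (\ref{ineq-Wz}), and the third is at most $6N^2$ by Lemma \ref{lem-shell}.
\end{proof}

\subsubsection*{Step 4: Completing the Proof of Theorem \ref{th-blowup}}

Since $\omega\geq0$, we have $G\geq-\|Wz\|_2\|z\|_2$, to which we apply (\ref{ineq-z}) and (\ref{ineq-Wz}). An upper bound on $G$ comes from integrating Lemmas \ref{lem-A} and \ref{lem-G}. For $0\leq t<T$, the result is
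\[
-b\sqrt N\,\|z(0)\|_2-bNt\;\leq\;G(t)\;\leq\;G(0)+\big(2A(0)+2bN+6N^2\big)t+2\En_*t^2 .
\]
As $\En_*<0$, this is false for large $t$. Hence $T<\infty$, and the divergence of $\|u(t)\|_{H^{1/2}}$ follows from the local theory quoted in Section 2. \qed

\appendix

\section{Persistence of the Weighted Space}

\begin{lemma}\label{lem-prop}
If $V\in W^{1,\infty}$ is real-valued and $u_0\in\Sigma$, then $u\in C^0([0,T);\Sigma)$.
\end{lemma}

\begin{proof}
We have $w\leq|x|^{-1}$ and $|\nabla w|\leq|x|^{-2}$. The inequalities of Kato and Hardy--Littlewood--Sobolev, with $H^{1/2}\subset L^3$, therefore give
\[
\|w\ast(fg)\|_\infty+\|\nabla w\ast(fg)\|_3\leq C\|f\|_{H^{1/2}}\|g\|_{H^{1/2}} .
\]
In view of (\ref{eq-diff}), both $\Phi(t)\in L^\infty$ and $\nabla\Phi(t)\in L^3$ depend continuously on $t\in[0,T)$. Since $H^1\subset L^6$, multiplication by $W(t)$ is a bounded operator on $H^1$, norm-continuous in $t$. It commutes with $x$, so the same is true on $\Sigma$. Next, the Fourier transform gives
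\[
x\,e^{-it\omega}f=e^{-it\omega}(xf+t\,vf),
\]
which shows that $e^{-it\omega}$ is a strongly continuous group on $\Sigma$. Regarding $W$ as given, we can thus solve the \emph{linear} equation
\[
\psi(t)=e^{-it\omega}u_0-i\int_0^te^{-i(t-s)\omega}W(s)\psi(s)\diff s
\]
in $C^0([0,T);\Sigma)$ by Picard iteration. By Gronwall's inequality, this equation has only one solution in $C^0([0,T);L^2)$. Since $u$ is such a solution, $u=\psi$.
\end{proof}

\section{Commutator Estimate for Convex Functions}

\begin{lemma}\label{lem-convex}
Let $m\geq0$. Suppose that $f=g_1-g_2$ is bounded, where $g_1,g_2:\RR^3\to\RR$ are convex and $1$-Lipschitz. Then
\[
|\im\inner{f\psi}{\omega\psi}|\leq3\|\psi\|_2^2\qquad\mbox{for all $\psi\in H^1$.}
\]
\end{lemma}

\begin{proof}
To work with integrable kernels, we approximate $\omega$ by the multipliers
\[
\omega_n(k)=\frac1{2\sqrt\pi}\int_{1/n}^n\big(1-e^{-s(k^2+m^2)}\big)\frac{\dd s}{s^{3/2}} .
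\]
They satisfy $0\leq\omega_n\nearrow\omega$ and
\[
|\nabla\omega_n(k)|=\frac{|k|}{\sqrt\pi}\int_{1/n}^ne^{-s(k^2+m^2)}\frac{\dd s}{\sqrt s}\leq1 .
\]
Fix $n$. Then $\omega_n\psi=c\psi-K\ast\psi$, where $c$ is a constant and $K$ is a superposition of heat kernels with times in $[1/n,n]$. In particular, $K$ is a \emph{nonnegative} Schwartz function. Convolution with $x_jK(x)$ is the multiplier $B_j=-i(\partial_j\omega_n)(p)$.

Let $g$ be convex and $1$-Lipschitz. For almost all $x$ and $y$,
\[
\nabla g(y)\cdot(x-y)\;\leq\;g(x)-g(y)\;\leq\;\nabla g(x)\cdot(x-y).
\]
After multiplication by $K(x-y)\geq0$, the three members are the integral kernels of operators
\[
S_-=\sum_jB_j\,(\partial_jg),\qquad R_g,\qquad S_+=\sum_j(\partial_jg)\,B_j ,
\]
where $\partial_jg$ acts by multiplication. Since $|\nabla g|\leq1$ and $|\nabla\omega_n|\leq1$, Plancherel's theorem gives $\|S_\pm\|\leq1$ on $L^2$. The ordering of the kernels implies the pointwise bound
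\[
|(R_g-S_-)\psi|\leq(S_+-S_-)|\psi| .
\]
Hence $\|R_g-S_-\|\leq2$, and so $\|R_g\|\leq3$.

The commutator $[\omega_n,f]$ has the kernel $K(x-y)(f(x)-f(y))$, so it equals $R_{g_1}-R_{g_2}$. Therefore
\[
2\,|\im\inner{f\psi}{\omega_n\psi}|=|\inner{\psi}{[\omega_n,f]\psi}|\leq6\|\psi\|_2^2 .
\]
The claim follows as $n\to\infty$, because $\omega_n\psi\to\omega\psi$ in $L^2$.
\end{proof}

\begin{remark*}
For arbitrary Lipschitz functions, (\ref{eq-calderon}) lies deeper. Besides referring to Calder\'on--Zygmund theory, the arXiv version of \cite{FL} offers a short resolvent argument in its Appendix B. That argument replaces an $s$-dependent operator by its norm while leaving the integral over $s$ inside an $L^2$-norm. This step is not justified, and the corresponding statement for abstract operators is false \cite{M}. The estimate itself and the theorem of \cite{FL} are correct, but their proof does rest on the theory of singular integrals. Lemma \ref{lem-convex} removes that dependence.
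\end{remark*}

\end{document}
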